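\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[The exact range of the higher order fractional Leibniz rule]
{The exact range of the higher order fractional Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are given for the higher order fractional Leibniz rule,
for all exponents $0<p_1,p_2\le\infty$, all distributions of the derivatives, and all Muckenhoupt weights.
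The weak type estimate is also characterized; without weights it holds at the critical exponent $p=n/(n+s)$.
The same method determines the Muckenhoupt weights for which the Kato--Ponce inequality is true.
\end{abstract}

\maketitle

\section{Introduction}

The fractional derivative $D^s=(-\Delta)^{s/2}$ of a product of functions
$f,g\in\mathcal S=\mathcal S(\mathbb R^n)$ is controlled by the Kato--Ponce inequality
\begin{equation}\label{eq:KP}
\|D^s(fg)\|_{L^p}\le C\|D^sf\|_{L^{p_1}}\|g\|_{L^{p_2}}+C\|f\|_{L^{p_1}}\|D^sg\|_{L^{p_2}},
\qquad \frac1p=\frac1{p_1}+\frac1{p_2},
\end{equation}
which goes back to \cite{KP}.
For $1\le p_1,p_2\le\infty$ and $s>0$, $s\notin2\mathbb N$, it is valid exactly when $s>n/p-n$
\cite{BL,GO,MS,OW1}.
Once the two leading terms are subtracted, the derivatives can be shared between the factors.
This is the estimate of Kenig, Ponce, and Vega \cite{KPV},
\begin{equation}\label{eq:KPV}
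\|D^s(fg)-fD^sg-gD^sf\|_{L^p}\le C\|D^{s_1}f\|_{L^{p_1}}\|D^{s_2}g\|_{L^{p_2}},
\end{equation}
where $0<s=s_1+s_2<1$, $s_1,s_2\ge0$, and $1<p,p_1,p_2<\infty$.

There are two higher order versions of \eqref{eq:KPV}.
To describe them, fix a radial $\Phi\in\mathcal S$ such that $\hat\Phi\ge0$ is supported in
$\{1/2<|\xi|<2\}$ and $\sum_j\hat\Phi(2^{-j}\xi)=1$ for $\xi\ne0$.
Put $\hat\Psi=1-\sum_{j>0}\hat\Phi(2^{-j}\cdot)$, $\Phi_k=2^{kn}\Phi(2^k\cdot)$, $\Psi_k=2^{kn}\Psi(2^k\cdot)$, and
\[
P_kf=\Phi_k*f,\qquad P_{\le k}f=\Psi_k*f,\qquad \widetilde P_k=\sum_{|j-k|\le2}P_j .
\]
Let $D^{s,\alpha}$ be the multiplier with symbol $i^{-|\alpha|}\partial_\eta^\alpha|\eta|^s$, $\eta\ne0$.
The correction term of order $m$ and its symbol are
\[
A_s^m(f,g)=\sum_{|\alpha|=m}\frac1{\alpha!}\,\partial^\alpha f\,D^{s,\alpha}g,
\qquad
a_s^m(\xi,\eta)=\frac1{m!}\,\partial_\theta^m|\eta+\theta\xi|^s\Big|_{\theta=0}.
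\]
For integers $\ell_1,\ell_2\ge0$ we consider the remainders
\begin{align*}
R(f,g)&=D^s(fg)-\sum_{k\in\mathbb Z}\sum_{m<\ell_1}A_s^m(P_{\le k-3}f,P_kg)
-\sum_{k\in\mathbb Z}\sum_{m<\ell_2}A_s^m(P_{\le k-3}g,P_kf),\\
\widetilde R(f,g)&=D^s(fg)-\sum_{m<\ell_1}A_s^m(f,g)-\sum_{m<\ell_2}A_s^m(g,f).
\end{align*}
For $\widetilde R$ we always assume $\ell_1,\ell_2\le s+1$, so that no operator of negative order occurs.
The letter $\cR$ stands for either remainder.

Fujiwara, Georgiev, and Ozawa \cite[Theorem 1.1]{FGO} bounded $\|R(f,g)\|_{L^p}$ by the right side of
\eqref{eq:KPV} for $\ell_1=\ell_2=\ell$, $\ell-1\le s\le\ell$, $s_1,s_2\ge0$, and $1<p,p_1,p_2<\infty$.
Li \cite[Theorem 1.2]{Li} did the same for $\widetilde R$ with $\ell_j=\lfloor s_j\rfloor+1$.
His theorem also covers $1/2<p\le1$ when $1<p_1,p_2<\infty$ and $s>n/p-n$,
and it has versions with one factor in $\BMO$ when $1<p<\infty$.
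D'Ancona \cite{DA} proved \eqref{eq:KPV} for $0<s_j<1$ and $2n/(n+2s_j)<p_j<\infty$,
with Hardy norms if $p_j\le1$, together with weighted estimates.
This reaches below $p=1/2$ only for $n=1$, and he suggested that the range might extend in higher dimensions too.

Weighted forms of \eqref{eq:KP} were considered in \cite{CN}.
Naibo and Thomson \cite{NT} (see also \cite{TABui}) proved \eqref{eq:KP} in weighted Hardy spaces under the condition
\begin{equation}\label{eq:NT}
s>n\Big(\frac{\tau_w}p-1\Big)_+,\qquad \tau_w=\inf\{q>1;\ w\in A_q\},
\end{equation}
where $w$ is the weight on the left side.
Oh and Wu \cite{OW2} showed with power weights that the lower bound for $s$ has to depend on the weight.

Our aim is to find conditions on $s_j$, $\ell_j$, $p_j$ and the weights which are both necessary and sufficient.
It turns out that \eqref{eq:NT} is not the right condition.
The right one comes from testing the $A_p$ inequality on step functions.

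\begin{Definition}
Let $0<p<\infty$, $w\in A_\infty$, and $k\ge0$.
We denote by $[w]_{p,k}$ the least constant such that
\[
\frac1{|J|}\int_Ju\,dx\le[w]_{p,k}\Big(\frac1{w(J)}\int_Ju^pw\,dx\Big)^{1/p}
\]
for every dyadic cube $J$ and every $u\ge0$ which is constant on each of the $2^{kn}$ dyadic subcubes
of $J$ of the $k$-th generation. We put
\[
\sigma_p(w)=\lim_{k\to\infty}\frac{\log_2[w]_{p,k}}k,\qquad \sigma_\infty(w)=0.
\]
\end{Definition}

Averaging in two steps gives $1\le[w]_{p,k+l}\le[w]_{p,k}[w]_{p,l}$, so the limit exists.
For $p\le1$ the index only records the doubling order of $w$.
Related notions of dimension of a weight are used for almost diagonal operators in \cite{BHYY}.

\begin{Lemma}\label{L:index}
Let $0<p<\infty$.
\begin{enumerate}
\item[(i)] $[1]_{p,k}=2^{kn(1/p-1)_+}$.
\item[(ii)] $\sigma_p(w)\le n(\tau_w/p-1)_+$ for every $w\in A_\infty$.
\item[(iii)] If $w=|x_1|^a$ and $1\le p<1+a=\tau_w$, then $[w]_{p,k}$ is comparable to $2^{k(\tau_w/p-1)}$.
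\end{enumerate}
\end{Lemma}

In example (iii), $\sigma_p(w)$ is $n$ times smaller than the bound in \eqref{eq:NT}.
In the critical case $s=\sigma_p(w)$ we shall meet the condition
\begin{equation}\label{eq:W}
\sup_{k\ge0}2^{-ks}[w]_{p,k}<\infty .
\end{equation}

Next we describe how many derivatives each factor can take.
Put $\ell_j^*=\infty$ if $n=1$, $s$ is an odd integer and $\ell_j>s$; in this case the Taylor expansion of the symbol terminates.
In all other cases put $\ell_j^*=\ell_j$. Let
\[
\kappa_j=\begin{cases}
\ell_j^*&\text{if $\cR=R$ or $\ell_{3-j}=0$},\\
\min\{\ell_j^*,\ s+1-\ell_{3-j}\}&\text{if $\cR=\widetilde R$ and $\ell_{3-j}\ge1$}.
\end{cases}
\]
The condition is
\begin{equation}\label{eq:K}
s_j\le\kappa_j,\quad\text{with strict inequality if }p_j=\infty\qquad(j=1,2).
\end{equation}

Unless stated otherwise we assume
\begin{equation}\label{eq:H}
\begin{gathered}
s_1,s_2\in\mathbb R,\qquad s=s_1+s_2>0,\qquad s\notin2\mathbb N,\\
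0<p_1,p_2\le\infty,\qquad\frac1p=\frac1{p_1}+\frac1{p_2},\qquad
w_1,w_2\in A_\infty,\qquad w=w_1^{p/p_1}w_2^{p/p_2},
\end{gathered}
\end{equation}
where a weight attached to an infinite exponent is $1$.
We write $H^p(w)$ for the weighted Hardy space, with $H^\infty=\BMO$,
and $\dot F^t_{p,2}(w)$ for the weighted Triebel--Lizorkin space (see Section \ref{section:2}).
For $t\ge0$, the quasi-norm $\|f\|_{\dot F^t_{p,2}(w)}$ is equivalent to $\|D^tf\|_{H^p(w)}$,
and hence to $\|D^tf\|_{L^p(w)}$ if $1<p<\infty$ and $w\in A_p$.

\begin{Theorem}\label{T:strong}
Assume \eqref{eq:H}. The estimate
\begin{equation}\label{eq:main}
\|\cR(f,g)\|_{L^p(w)}\le C\|f\|_{\dot F^{s_1}_{p_1,2}(w_1)}\|g\|_{\dot F^{s_2}_{p_2,2}(w_2)},
\end{equation}
with $\BMO$ on the left if $p=\infty$, holds for all $f,g\in\mathcal S$
if and only if \eqref{eq:K} holds and $s>\sigma_p(w)$.
For $\cR=R$ the same is true with $H^p(w)$ on the left.
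\end{Theorem}

\begin{Theorem}\label{T:weak}
Assume \eqref{eq:H} and $p<\infty$, and consider \eqref{eq:main} with $L^{p,\infty}(w)$ on the left.
If $p\le1$, it holds for all $f,g\in\mathcal S$ if and only if \eqref{eq:K} and \eqref{eq:W} hold.
If $p>1$, it holds if and only if the strong type estimate holds.
\end{Theorem}

For $s\in2\mathbb N$, condition \eqref{eq:K} implies \eqref{eq:main} for all the weights in \eqref{eq:H}
(Remark \ref{R:even}). With this addition, Theorem \ref{T:strong} contains the unweighted results of
\cite{FGO,Li,DA} quoted above for every $s>0$.
Sufficiency under the stronger hypothesis \eqref{eq:NT} is within reach of the methods of \cite{Li,NT}.
The main new points are the exact index, the critical case, and necessity for each individual weight.

In contrast with \eqref{eq:KP}, the strong estimate does not survive with $L^1$ and $L^\infty$ norms at the ends of the Lebesgue scale.

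\begin{Theorem}\label{T:L1}
Assume \eqref{eq:H} and \eqref{eq:K}, with $s_1,s_2\ge0$ and $w_1=w_2=1$.
If $p_1=1\le p_2\le\infty$ or $p_1=p_2=\infty$, then the estimate
\[
\|\cR(f,g)\|_{L^p}\le C\|D^{s_1}f\|_{L^{p_1}}\|D^{s_2}g\|_{L^{p_2}},\qquad f,g\in\mathcal S,
\]
is false. If $p_1=1\le p_2\le\infty$, it holds with $L^{p,\infty}$ on the left if and only if $p>n/(n+s)$.
\end{Theorem}

We record the consequences for the two classical inequalities. The first confirms the suggestion in \cite{DA}.

\begin{Corollary}\label{C:KPV}
Let $s_1,s_2\ge0$, $0<s=s_1+s_2<2$, $0<p_1,p_2<\infty$, and $1/p=1/p_1+1/p_2$. Then
\[
\|D^s(fg)-fD^sg-gD^sf\|_{L^p}\le C\|D^{s_1}f\|_{H^{p_1}}\|D^{s_2}g\|_{H^{p_2}}
\]
holds for all $f,g\in\mathcal S$ if and only if $s_1,s_2\le1$ and $p>n/(n+s)$.
It holds with $L^{p,\infty}$ on the left if and only if $s_1,s_2\le1$ and $p\ge n/(n+s)$.
\end{Corollary}

\begin{Corollary}\label{C:KP}
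Assume \eqref{eq:H} with $p_1,p_2<\infty$. Then
\[
\|D^s(fg)\|_{L^p(w)}\le C\|D^sf\|_{H^{p_1}(w_1)}\|g\|_{H^{p_2}(w_2)}
+C\|f\|_{H^{p_1}(w_1)}\|D^sg\|_{H^{p_2}(w_2)}
\]
holds for all $f,g\in\mathcal S$ if and only if $s>\sigma_p(w)$, and the same is true with $H^p(w)$ on the left.
It holds with $L^{p,\infty}(w)$ on the left if and only if \eqref{eq:W} holds.
\end{Corollary}

For instance, let $p_1=p_2=2$ and $w_1=w_2=|x_1|^a$ with $0<a<1$.
Then the weighted Kato--Ponce inequality holds exactly for $s>a$, whereas \eqref{eq:NT} requires $s>na$.
Lemma \ref{L:index} (iii) also shows that for $p>1$ and $s=\sigma_p(w)$ the weak Kato--Ponce inequality
can be true, although the weak form of \eqref{eq:main} is false.

The weight condition comes only from the interaction of comparable frequencies.
We show that the estimate for this interaction is equivalent to one for a positive sum of Marcinkiewicz type.
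Section \ref{section:2} contains the Littlewood--Paley tools and the exact weighted bounds for such sums.
The statements above are proved in Section \ref{section:3}.

\section{Preliminaries}\label{section:2}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the parameters and the weights,
and $X\approx Y$ if $X\lesssim Y\lesssim X$.
A cube $Q$ has center $x_Q$ and side length $d(Q)$, and $\langle u\rangle_Q$ is the mean of $u$ over $Q$.
Let $\cD_k$ be the set of dyadic cubes with $d(Q)=2^{-k}$.
A \emph{step function of level $k$} is a function constant on each $Q\in\cD_k$. We put
\[
\rho_Q(x)=1+\frac{|x-x_Q|}{d(Q)},\qquad K_k^\varepsilon(x)=2^{kn}(1+2^k|x|)^{-n-\varepsilon},
\qquad M_ru=(M|u|^r)^{1/r},
\]
where $M$ is the Hardy--Littlewood maximal operator.
The spectrum of a function is the support of its Fourier transform, and
$\mathcal S_0=\{f;\ \hat f\in C_c^\infty(\mathbb R^n\setminus\{0\})\}$.

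We use the following facts on $A_\infty$ \cite[Chapter 7]{G}.
A weight $w\in A_\infty$ is doubling, and $w(Q)\to\infty$ along every strictly increasing sequence of dyadic cubes.
If $Y\subset Q$ and $w(Y)\ge w(Q)/2$, then $|Y|\gtrsim|Q|$.
The class is characterized by $\langle w\rangle_Q\lesssim\exp\langle\log w\rangle_Q$.
By the H\"older and Jensen inequalities it follows that, under \eqref{eq:H},
\begin{equation}\label{eq:prod}
w\in A_\infty,\qquad w(Q)^{1/p}\approx w_1(Q)^{1/p_1}w_2(Q)^{1/p_2}.
\end{equation}

For a sequence of functions $u=(u_k)_{k\in\mathbb Z}$ and $q\in\{1,2,\infty\}$, let
$\|u\|_{p,q,w}=\|u\|_{L^p(w;l^q)}$ if $p<\infty$. For $p=\infty$, where the weight is $1$, let
\[
\|u\|_{\infty,q}=\sup_I\Big(\frac1{|I|}\int_I\sum_{2^{-k}\le d(I)}|u_k|^q\,dx\Big)^{1/q}\quad(q=1,2),
\qquad\|u\|_{\infty,\infty}=\sup_k\|u_k\|_{L^\infty},
\]
the first supremum being over all cubes. Shifts of the index $k$ are bounded in all these quasi-norms. We set
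\[
\|f\|_{\dot F^t_{p,2}(w)}=\|(2^{kt}P_kf)\|_{p,2,w},\qquad
M_\Psi h=\sup_{\tau>0}|\tau^{-n}\Psi(\cdot/\tau)*h|,
\]
and $\|h\|_{H^p(w)}=\|M_\Psi h\|_{L^p(w)}$ for $p<\infty$. Note that $|h|\le M_\Psi h$ a.e.\ if $h\in L^2$.

\begin{Lemma}[Andersen--John \cite{AJ}]\label{L:AJ}
Let $0<p<\infty$, $1\le q\le\infty$, $0<r<\min\{1,p\}$, and $w\in A_{p/r}$. Then
$\|(M_ru_k)\|_{p,q,w}\lesssim\|u\|_{p,q,w}$.
\end{Lemma}

\begin{Lemma}[{\cite{HQBui} for $p<\infty$, \cite[Section 5]{FJ} for $p=\infty$}]\label{L:LP}
Let $0<p\le\infty$, $w\in A_\infty$, and $t\in\mathbb R$. If $h,D^th\in L^2$, then
$\|D^th\|_{H^p(w)}\approx\|h\|_{\dot F^t_{p,2}(w)}$.
\end{Lemma}

The equivalence is usually stated modulo polynomials; no polynomial arises for functions in $L^2$.

We fix $r$ so small that Lemma \ref{L:AJ} applies to each of $(p,w)$, $(p_1,w_1)$, $(p_2,w_2)$ whose exponent is finite.
With a fixed $N\ge(n+1)/r$, the Peetre maximal functions of a sequence $u$ are
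\[
u_k^*(x)=\sup_y|u_k(y)|(1+2^k|x-y|)^{-N}.
\]
The values of $u_k^*$ on a cube of side $2^{-k}$ are comparable to each other.
Hence $\|u^*\|_{p,\infty,w}\lesssim\|u^*\|_{p,q,w}$ also for $p=\infty$.
The next two lemmas are standard in the Peetre and Frazier--Jawerth theory \cite{FJ}; we prove them in the form needed here.

\begin{Lemma}\label{L:Peetre}
Let $0<p\le\infty$ and $q\in\{1,2,\infty\}$.
\begin{enumerate}
\item[(i)] If $\varepsilon>0$, then $\|(K_k^\varepsilon*|u_k|)\|_{\infty,1}\lesssim\|u\|_{\infty,1}$.
\item[(ii)] If each $u_k$ is bounded, and either has spectrum in $\{|\xi|\le2^{k+4}\}$ or is a step function of level $k$,
then $\|u^*\|_{p,q,w}\lesssim\|u\|_{p,q,w}$.
\item[(iii)] If $u_k\in L^2$ has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$ and $h=\sum_k2^{-kt}u_k$ in $L^2$,
then $\|h\|_{\dot F^t_{p,2}(w)}\lesssim\|u\|_{p,2,w}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $2^{-k}\le d(I)$, $m\in\mathbb Z^n$, and $y\in I+d(I)m$, then
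$\int_IK_k^\varepsilon(x-y)\,dx\lesssim(1+|m|)^{-n-\varepsilon}$. Summing over $m$ gives (i).

For (ii) we use, for $\gamma>0$,
\begin{equation}\label{eq:sub}
u_k^*(x)^\gamma\lesssim\int|u_k(y)|^\gamma\,2^{kn}(1+2^k|x-y|)^{-N\gamma}\,dy .
\end{equation}
This is clear for step functions.
In the other case it follows for $\gamma\ge1$ from $u_k=\Psi_{k+4}*u_k$ and H\"older's inequality.
For $\gamma<1$, insert $|u_k(y)|^{1-\gamma}\le\{u_k^*(x)(1+2^k|x-y|)^N\}^{1-\gamma}$ into the inequality with exponent $1$.
If $p<\infty$, \eqref{eq:sub} gives $u_k^*\lesssim M_ru_k$, and Lemma \ref{L:AJ} applies.
If $q<p=\infty$, use \eqref{eq:sub} with $\gamma=q$ and (i). The case $p=q=\infty$ is trivial.

Finally, in (iii) we have $P_ju_k=0$ for $|j-k|>2$ and $|P_ju_k|\lesssim u_k^*$ otherwise, so (ii) applies.
\end{proof}

\begin{Lemma}\label{L:Holder}
Let $p_j,w_j$ be as in \eqref{eq:H}, and let $(q_1,q_2,q)$ be $(2,2,1)$, $(2,\infty,2)$, or $(\infty,2,2)$. Then
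\[
\|(u_k^*v_k^*)\|_{p,q,w}\lesssim\|u^*\|_{p_1,q_1,w_1}\|v^*\|_{p_2,q_2,w_2}.
\]
\end{Lemma}

\begin{proof}
Up to symmetry, the only case which is not H\"older's inequality is $p_1=\infty$, $q_1=2$, $p=p_2<\infty$.
Let $\|u^*\|_{\infty,2}=1$ and $Y_k=\{x;\ \sum_{j\ge k}u_j^*(x)^2\le2\}$.
By Chebyshev's inequality, $Y_k$ contains at least half of every cube of side $2^{-k}$.
Hence $u_k^*v_k^*\lesssim M_r(\one_{Y_k}u_k^*v_k^*)$.
Since $\sum_k\one_{Y_k}(u_k^*)^2\le2$ everywhere, Lemma \ref{L:AJ} and H\"older's inequality in $k$ give the claim.
\end{proof}

\begin{Lemma}\label{L:low}
Let $\Lambda$ be a multiplier whose symbol is smooth on $\mathbb R^n\setminus\{0\}$ and homogeneous of degree $\mu\ge0$.
Let $t\le\mu$, with $t<\mu$ if $p=\infty$.
Then for $f\in\mathcal S$ the sequence $u_k=2^{k(t-\mu)}\Lambda P_{\le k-3}f$ satisfies
$\|u^*\|_{p,\infty,w}\lesssim\|f\|_{\dot F^t_{p,2}(w)}$.
\end{Lemma}

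\begin{proof}
Let $F_j=2^{jt}P_jf$, so that $|\Lambda P_jf|\lesssim2^{j(\mu-t)}F_j^*$.
By Lemma \ref{L:Peetre} (ii) it is enough to prove $\|u\|_{p,\infty,w}\lesssim\|F^*\|_{p,2,w}$.
If $t<\mu$, a geometric series gives $|u_k|\lesssim\sup_jF_j^*$.
If $t=\mu$, then $|u_k|\le M_\Psi\Lambda f$, and we apply Lemma \ref{L:LP} to $\Lambda f\in L^2$.
\end{proof}

We come to the key estimates. For a family $c=(c_Q)$ of nonnegative numbers indexed by the dyadic cubes, put
\[
Uc=\sum_Qc_Q\one_Q,\qquad T_sc=\sum_Qc_Q\,\rho_Q^{-n-s}.
\]
The second sum is a discrete Marcinkiewicz integral, as in \cite{FS}.
We say that $c$ \emph{has one level} if it is supported in a single $\cD_k$.
The next proof uses a Calder\'on--Zygmund decomposition, in the spirit of Fefferman's endpoint theorem for $g_\lambda^*$ \cite{F}.

\begin{Lemma}\label{L:suff}
Let $s>0$, $0<p<\infty$, and $w\in A_\infty$.
\begin{enumerate}
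\item[(i)] If $s>\sigma_p(w)$, then $\|T_sc\|_{L^p(w)}\lesssim\|Uc\|_{L^p(w)}$.
\item[(ii)] If \eqref{eq:W} holds, and either $p\le1$ or $c$ has one level, then
$\|T_sc\|_{L^{p,\infty}(w)}\lesssim\|Uc\|_{L^p(w)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By monotone convergence we may assume that $c$ has finite support.
Fix $t>\max\{1,p\}$ with $w\in A_t$.
For $h\ge0$ we have $\int\rho_Q^{-n-s}h\lesssim|Q|\inf_QMh$, and so $\int(T_sc)h\lesssim\int(Uc)Mh$.
As $M$ is bounded on $L^{t'}(w^{1-t'})$, duality gives
\begin{equation}\label{eq:Lt}
\|T_sc\|_{L^t(w)}\lesssim\|Uc\|_{L^t(w)}\quad\text{for every family }c.
\end{equation}

\emph{Step 1.} Suppose that for some $0<q\le p$ our family satisfies
\begin{equation}\label{eq:local}
\sum_{Q\subset J}c_Q\Big(\frac{|Q|}{|J|}\Big)^{1+s/n}\lesssim V_J:=\Big(\frac1{w(J)}\int_J(Uc)^qw\,dx\Big)^{1/q}
\quad\text{for all dyadic }J.
\end{equation}
Let $V=\sup_JV_J\one_J$. Given $\lambda>0$, let $\mathcal J$ be the set of maximal dyadic cubes with $V_J>\lambda$.
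Their union is $\Omega=\{V>\lambda\}$, and $V_J\lesssim\lambda$ for $J\in\mathcal J$ by doubling.
Define $c'_J=\lambda$ for $J\in\mathcal J$, $c'_Q=0$ if $Q$ is strictly contained in a cube of $\mathcal J$, and $c'_Q=c_Q$ otherwise.

If $Q\subset J$ and $x\notin3J$, then $\rho_Q(x)^{-n-s}\lesssim(|Q|/|J|)^{1+s/n}\rho_J(x)^{-n-s}$.
So \eqref{eq:local} gives $T_sc\lesssim T_sc'$ outside $\bigcup_{J\in\mathcal J}3J$,
and this union has $w$-measure $\lesssim w(\Omega)$.
Outside $\Omega$ we have $Uc'=Uc\le V\le\lambda$.
On $J\in\mathcal J$, with dyadic parent $\hat J$, we have
\[
Uc'=\lambda+\sum_{Q\supset\hat J}c_Q\le\lambda+V_{\hat J}\le2\lambda .
\]
Thus $Uc'\le2\min\{V,\lambda\}$, and \eqref{eq:Lt} for $c'$ yields
\[
w(\{T_sc>\lambda\})\lesssim\lambda^{-t}\int\min\{V,\lambda\}^tw\,dx
=t\lambda^{-t}\int_0^\lambda\tau^{t-1}w(\{V>\tau\})\,d\tau .
\]
Since $p<t$, it follows that $\|T_sc\|_X\lesssim\|V\|_X$ for $X=L^p(w)$ and for $X=L^{p,\infty}(w)$.
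The function $V^q$ is the dyadic maximal function of $(Uc)^q$ with respect to $w\,dx$.
Hence \eqref{eq:local} implies the strong estimate if $q<p$, and the weak estimate if $q=p$.

\emph{Step 2.} We verify \eqref{eq:local}.
By definition, the cubes with $d(Q)=2^{-k}d(J)$ contribute at most $2^{-ks}[w]_{q,k}V_J$ to its left side.
With $q=p$ this proves (ii) for families with one level.

By doubling there is $\beta$ such that $w(Q)\ge2^{-\beta k}w(J)$ for these cubes.
Together with $l^q\subset l^p$, this gives $[w]_{q,k}\le2^{\beta k(1/q-1/p)}[w]_{p,k}$.
If $s>\sigma_p(w)$, then $\sum_k2^{-ks}[w]_{q,k}<\infty$ for some $q<p$, and (i) follows.

Finally let $q=p\le1$ and assume \eqref{eq:W}. Taking $u=\one_I$ in the definition of $[w]_{p,k}$, we get
\[
(|I|/|J|)^{1+s/n}\lesssim(w(I)/w(J))^{1/p}\quad\text{for dyadic }I\subset J.
\]
For $m\in\mathbb Z$ let $\mathcal I_m$ consist of the maximal cubes among those $Q\subset J$ with $2^m<c_Q\le2^{m+1}$.
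They are disjoint and lie in $\{Uc>2^m\}$.
Since $\sum_{Q\subset I}|Q|^{1+s/n}\lesssim|I|^{1+s/n}$ and $p\le1$, the left side of \eqref{eq:local} is at most a constant times
\[
\sum_m\sum_{I\in\mathcal I_m}2^m\Big(\frac{w(I)}{w(J)}\Big)^{1/p}
\le\Big(\sum_m2^{mp}\,\frac{w(J\cap\{Uc>2^m\})}{w(J)}\Big)^{1/p}\lesssim V_J .\qedhere
\]
\end{proof}

For the converse, call a set $\mathcal F$ of dyadic cubes \emph{sparse} if there are pairwise disjoint sets
$Y_Q\subset Q$, $Q\in\mathcal F$, with $w(Y_Q)\ge w(Q)/2$. Each $\cD_k$ is sparse.

\begin{Lemma}\label{L:nec}
Let $s>0$, $0<p<\infty$, and $w\in A_\infty$. For finitely supported $c$, consider the inequality
\begin{equation}\label{eq:test}
\|T_sc\|_X\lesssim\Big(\sum_Qc_Q^p\,w(Q)\Big)^{1/p}.
\end{equation}
\begin{enumerate}
\item[(i)] If it holds with $X=L^p(w)$ for all $c$ with one level, then $s>\sigma_p(w)$.
\item[(ii)] If it holds with $X=L^{p,\infty}(w)$ for all $c$ with one level, then \eqref{eq:W} holds.
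\item[(iii)] If $p>1$ and it holds with $X=L^{p,\infty}(w)$ for all $c$ with sparse support, then $s>\sigma_p(w)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The strict inequalities come from a familiar fact on numbers $t_j\ge0$ and a constant $C>1$:
\begin{equation}\label{eq:decay}
\text{if }\sum_{j\ge i}t_j\le Ct_i\text{ for all }i\ge0,\quad\text{then }t_i\le C(1-1/C)^it_0 .
\end{equation}
Indeed, each tail of the series is at most $1-1/C$ times the preceding one.

(i) Let $E_k$ be the operator of averaging over the cubes of $\cD_k$.
For $Q\in\cD_k$, the function $2^{-js}E_{k-j}\one_Q$ is $2^{-j(n+s)}$ times the indicator of the $j$-th ancestor of $Q$. Hence
\[
\sum_{j\ge0}(2^{-js}E_{k-j}\one_Q)^\gamma\lesssim\rho_Q^{-(n+s)\gamma}\qquad(\gamma>0).
\]
We deduce that every compactly supported step function $u=Uc\ge0$ of level $k$ satisfies
\begin{equation}\label{eq:sum}
\sum_{j\ge0}2^{-jsp}\|E_{k-j}u\|_{L^p(w)}^p\le C\|u\|_{L^p(w)}^p .
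\end{equation}
If $p\ge1$, take $\gamma=1$ to get $\sum_j2^{-js}E_{k-j}u\lesssim T_sc$, and use $l^1\subset l^p$ and \eqref{eq:test}.
If $p<1$, take $\gamma=p$ to get \eqref{eq:sum} for $u=\one_Q$, and use the subadditivity of $\|\cdot\|_{L^p(w)}^p$.
Applying \eqref{eq:sum} to $E_{k-i}u$, which has level $k-i$, we see that the terms of the series in \eqref{eq:sum}
satisfy the hypothesis of \eqref{eq:decay}.
For $u$ supported in a cube of $\cD_{k-i}$, the conclusion says that $(2^{-is}[w]_{p,i})^p\le C(1-1/C)^i$.
Thus $\sigma_p(w)<s$.

(ii) If $Q\subset J$, then $\rho_Q^{-n-s}\gtrsim(|Q|/|J|)^{1+s/n}$ on $J$.
So for $c$ supported on subcubes of $J$, \eqref{eq:test} implies
\begin{equation}\label{eq:dual}
\sum_{Q}c_Q\Big(\frac{|Q|}{|J|}\Big)^{1+s/n}\lesssim\Big(\frac1{w(J)}\sum_Qc_Q^p\,w(Q)\Big)^{1/p}.
\end{equation}
For families with one level this is \eqref{eq:W}.

(iii) Put
\[
\gamma_Q=\big(|Q|^{1+s/n}w(Q)^{-1/p}\big)^{p'}=d(Q)^{sp'}\langle w\rangle_Q^{-p'}w(Q).
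\]
By \eqref{eq:dual} and duality, $\sum_{Q\in\mathcal F}\gamma_Q\lesssim\gamma_J$ for every sparse set $\mathcal F$ of subcubes of $J$.
We choose $\mathcal F$ by a stopping time. Start with $J$, and whenever $I\in\mathcal F$, add the maximal dyadic
$I'\subset I$ with $\langle w\rangle_{I'}<\langle w\rangle_I/2$.
These cubes have total $w$-measure at most $w(I)/2$, so $\mathcal F$ is sparse.
If $I$ is the smallest cube of $\mathcal F$ containing $Q$, then $\langle w\rangle_Q\ge\langle w\rangle_I/2$.
For fixed $I$, the sum of $\gamma_Q$ over such $Q$ with $d(Q)=2^{-k}d(I)$ is therefore at most $2^{p'}2^{-ksp'}\gamma_I$.
Summing in $k$ and $I$, we obtain
\[
\sum_{Q\subset J}\gamma_Q\le C\gamma_J\quad\text{for all dyadic }J.
\]
Now fix $J$ and let $t_i$ be the sum of $\gamma_Q$ over $Q\subset J$ with $d(Q)=2^{-i}d(J)$.
The last inequality, applied to each of these cubes, gives the hypothesis of \eqref{eq:decay}.
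By H\"older's inequality, $(2^{-is}[w]_{p,i})^{p'}\le\sup_Jt_i/t_0\le C(1-1/C)^i$. Thus $\sigma_p(w)<s$.
\end{proof}

The last lemma expresses that $D^s$ is nonlocal; compare \cite{GO,MS}.
Fix a smooth $\chi$ with $\one_{\{|x|\le1\}}\le\chi\le\one_{\{|x|\le2\}}$.

\begin{Lemma}\label{L:kernel}
Let $s>0$, $s\notin2\mathbb N$. There is a real constant $c_{n,s}\ne0$ such that for $h\in\mathcal S$
\[
\Big|D^sh(x)-c_{n,s}\int\frac{1-\chi(y-x)}{|x-y|^{n+s}}\,h(y)\,dy\Big|
\lesssim\max_{|\alpha|\le n+s+2}\ \sup_{|y-x|\le2}|\partial^\alpha h(y)| .
\]
In particular, $|x|^{n+s}D^sh(x)\to c_{n,s}\int h$ as $|x|\to\infty$.
\end{Lemma}

\begin{proof}
Away from the origin the kernel of $D^s$ is $c_{n,s}|x|^{-n-s}$, where
$c_{n,s}=2^s\pi^{-n/2}\Gamma(\frac{n+s}2)/\Gamma(-\frac s2)$.
Hence the difference on the left is $D^sv(x)$ with $v=\chi(\cdot-x)h$.
We have $\|D^sv\|_{L^\infty}\lesssim\|(1-\Delta)^mv\|_{L^1}$ for the least integer $m$ with $2m>n+s$, which gives the bound.
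The limit follows from the rapid decay of $h$.
\end{proof}

\section{Proofs of Lemma \ref{L:index}, Theorems \ref{T:strong}--\ref{T:L1},
and Corollaries \ref{C:KPV} and \ref{C:KP}}\label{section:3}

\begin{proof}[Proof of Lemma \ref{L:index}]
(i) is H\"older's inequality if $p\ge1$.
If $p<1$ it is the embedding $l^p\subset l^1$, with equality for the indicator of one subcube.

(ii) Let $q>\max\{\tau_w,p\}$, and let $u$ be as in the definition of $[w]_{p,k}$. By (i) and the $A_q$ condition,
\[
\langle u\rangle_J\le2^{kn(q/p-1)}\langle u^{p/q}\rangle_J^{q/p}
\lesssim2^{kn(q/p-1)}\Big(\frac1{w(J)}\int_Ju^pw\,dx\Big)^{1/p}.
\]

(iii) Since $p\ge1$, averaging $u$ in $x_2,\dots,x_n$ reduces the claim to $n=1$.
The weight is comparable to a constant on each dyadic interval which does not have $0$ as an endpoint.
By scaling and symmetry it remains to treat $J=[0,1)$.
For step functions $u\ge0$ of level $k$ we have $\int_Ju^px^a\,dx\approx\int_Ju^p(x+2^{-k})^a\,dx$, and
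$\|(x+2^{-k})^{-a/p}\|_{L^{p'}(J)}\lesssim2^{k((1+a)/p-1)}$.
H\"older's inequality gives the upper bound, and $u=\one_{[0,2^{-k})}$ gives the lower bound.
\end{proof}

For the theorems we use the paraproduct decomposition, as in \cite{FGO,Li}. Let
\begin{align*}
B_\sim(f,g)&=\sum_kD^s(\widetilde P_kf\,P_kg),\\
B_\ll^\ell(f,g)&=\sum_k\Big\{D^s(P_{\le k-3}f\,P_kg)-\sum_{m<\ell}A_s^m(P_{\le k-3}f,P_kg)\Big\},\\
Z^m(f,g)&=\sum_kA_s^m(P_kf,P_{\le k-3}g)+\sum_kA_s^m(\widetilde P_kf,P_kg)\qquad(m\le s).
\end{align*}
For $f,g\in\mathcal S$ the series converge in $L^2\cap L^\infty$,
because the absolute values of the symbols add up to $O((|\xi|+|\eta|)^s)$. We have
\begin{equation}\label{eq:dec}
\begin{split}
R(f,g)&=B_\sim(f,g)+B_\ll^{\ell_1}(f,g)+B_\ll^{\ell_2}(g,f),\\
\widetilde R(f,g)&=R(f,g)-\sum_{m<\ell_1}Z^m(f,g)-\sum_{m<\ell_2}Z^m(g,f).
\end{split}
\end{equation}
Taylor's formula for $\theta\mapsto|\eta+\theta\xi|^s$ gives
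\begin{equation}\label{eq:Taylor}
|\xi+\eta|^s-\sum_{m<\ell_1}a_s^m(\xi,\eta)=\sum_{|\alpha|=\ell_1}\xi^\alpha t_\alpha(\xi,\eta)\qquad(|\xi|<|\eta|),
\end{equation}
where $t_\alpha$ is smooth in this cone and homogeneous of degree $s-\ell_1$. Both sides vanish if $\ell_1^*=\infty$.

We write $\cN=\|f\|_{\dot F^{s_1}_{p_1,2}(w_1)}\|g\|_{\dot F^{s_2}_{p_2,2}(w_2)}$ and
\[
F_k=2^{ks_1}P_kf,\qquad\widetilde F_k=2^{ks_1}\widetilde P_kf,\qquad G_k=2^{ks_2}P_kg .
\]
Lemmas \ref{L:Peetre} and \ref{L:Holder} give
\begin{equation}\label{eq:FG}
\|(\widetilde F_k^*G_k^*)\|_{p,1,w}\lesssim\cN .
\end{equation}
Let $X^p=L^p(w)$ if $p<\infty$, and $X^\infty=\BMO$.
If $v_k$ is bounded with spectrum in $\{|\xi|\le2^{k+4}\}$ and $\sum v_k$ converges uniformly, then
\begin{equation}\label{eq:ball}
\Big\|\sum_kv_k\Big\|_{X^p}\lesssim\|v\|_{p,1,w}.
\end{equation}
This is trivial for $p<\infty$. Let $p=\infty$ and let $I$ be a cube.
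The terms with $2^{-k}\le d(I)$ have total mean modulus at most $\|v\|_{\infty,1}$ on $I$.
Each other term has oscillation $\lesssim2^kd(I)\|v_k\|_{L^\infty}$ on $I$ by Bernstein's inequality,
and $\|v_k\|_{L^\infty}\lesssim\|v^*\|_{\infty,1}\lesssim\|v\|_{\infty,1}$. This proves \eqref{eq:ball}.

The first lemma shows that only $B_\sim$ puts a condition on the weight.

\begin{Lemma}\label{L:rest}
If \eqref{eq:K} holds, then $\|\cR(f,g)-B_\sim(f,g)\|_{X^p}\lesssim\cN$.
For $\cR=R$ the same is true in $H^p(w)$.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:ll}
\|B_\ll^{\ell_1}(f,g)\|_{H^p(w)}\lesssim\cN\qquad\text{if $s_1\le\ell_1^*$, with strict inequality for $p_1=\infty$.}
\end{equation}
We may assume $\ell_1^*=\ell_1$.
Multiply $t_\alpha$ by a smooth cutoff which is compactly supported in $\{|\xi|<|\eta|\}$ and equals $1$ on
$\{|\xi|\le1/4,\ 1/2\le|\eta|\le2\}$. The resulting symbol has a Schwartz kernel.
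By \eqref{eq:Taylor} and scaling, the $k$-th term of $B_\ll^{\ell_1}(f,g)$ is bounded by a constant times
\[
\sum_{|\alpha|=\ell_1}\big(2^{k(s_1-\ell_1)}\partial^\alpha P_{\le k-3}f\big)^*G_k^* .
\]
Its spectrum lies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$.
So \eqref{eq:ll} follows from Lemmas \ref{L:LP}, \ref{L:Peetre} (iii), \ref{L:Holder}, and \ref{L:low}.

Now let $\cR=\widetilde R$ and $m<\ell_1$. The order $\mu=s-m$ of $D^{s,\alpha}$, $|\alpha|=m$, satisfies $\mu\ge\kappa_2\ge0$, and
\[
|A_s^m(P_kf,P_{\le k-3}g)|\lesssim F_k^*\sum_{|\alpha|=m}2^{k(s_2-\mu)}|D^{s,\alpha}P_{\le k-3}g| .
\]
By \eqref{eq:K}, the same four lemmas bound the first sum in $Z^m(f,g)$.
For the second sum use $|A_s^m(\widetilde P_kf,P_kg)|\lesssim\widetilde F_k^*G_k^*$, \eqref{eq:ball}, and \eqref{eq:FG}.
The other terms in \eqref{eq:dec} are symmetric to these.
\end{proof}

\begin{Lemma}\label{L:diag}
If $s>\sigma_p(w)$, then $\|B_\sim(f,g)\|_{H^p(w)}\lesssim\cN$.
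If $p\le1$ and \eqref{eq:W} holds, then $\|B_\sim(f,g)\|_{L^{p,\infty}(w)}\lesssim\cN$.
\end{Lemma}

\begin{proof}
Let $h_k=\widetilde P_kf\,P_kg$, so that $h_k=P_{\le k+4}h_k$.
The kernel of the multiplier $\hat\Psi(\tau\xi)|\xi|^s\hat\Phi_j(\xi)$ is $O(2^{js}K_j^{s+1})$ uniformly in $\tau>0$,
and $\sum_{j\le k+4}2^{js}K_j^{s+1}\lesssim2^{ks}K_k^s$. Therefore
\begin{equation}\label{eq:diag}
|D^sh_k|\le M_\Psi D^sh_k\lesssim K_k^s*(2^{ks}|h_k|)\lesssim\sum_{Q\in\cD_k}c_Q\,\rho_Q^{-n-s},
\qquad c_Q=2^{ks}\sup_Q|h_k| .
\end{equation}
Here $c_Q\lesssim\inf_Q\widetilde F_k^*G_k^*$ for $Q\in\cD_k$.
If $p<\infty$, then $\|Uc\|_{L^p(w)}\lesssim\cN$ by \eqref{eq:FG}, and Lemma \ref{L:suff} gives both claims.
If $p=\infty$, then $\|(D^sh_k)\|_{\infty,1}\lesssim\cN$ by \eqref{eq:diag}, Lemma \ref{L:Peetre} (i), and \eqref{eq:FG},
and we apply \eqref{eq:ball}.
\end{proof}

\begin{Remark}\label{R:even}
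The proof of Lemma \ref{L:rest} is also valid for $s\in2\mathbb N$.
In that case the classical Leibniz formula gives $|D^sh_k|\lesssim\widetilde F_k^*G_k^*$.
By \eqref{eq:FG} and \eqref{eq:ball}, condition \eqref{eq:K} alone then implies \eqref{eq:main}.
\end{Remark}

We turn to necessity. Fix $\phi\in\mathcal S$ with spectrum in $\{|\xi|\le1/10\}$ such that $\phi\ge0$ everywhere
and $\phi\ge1$ on $\{|x|\le3\}$. A multiple of a dilate of $\Psi^2$ will do.
Let $b$ be the symbol of $\cR$. For $0<|\xi|\le|\eta|/16$ we have
$\sum_k\hat\Psi_{k-3}(\xi)\hat\Phi_k(\eta)=1$ and $\sum_k\hat\Psi_{k-3}(\eta)\hat\Phi_k(\xi)=0$. Hence in this region
\begin{equation}\label{eq:symbol}
b(\xi,\eta)=\sum_{|\alpha|=\ell_1}\xi^\alpha t_\alpha(\xi,\eta)-\sum_{m<\ell_2}a_s^m(\eta,\xi),
\end{equation}
where the last sum is to be omitted if $\cR=R$.

\begin{Lemma}\label{L:necK}
Let $X=L^{p,\infty}(w)$ if $p<\infty$, and $X=\BMO$ if $p=\infty$.
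If $\|\cR(f,g)\|_X\lesssim\cN$ for $f,g\in\mathcal S_0$, then \eqref{eq:K} holds.
\end{Lemma}

\begin{proof}
By symmetry we treat $j=1$, and we may assume $\kappa_1<\infty$.
The first sum in \eqref{eq:symbol} is $a_s^{\ell_1}(\xi,\eta)+O(|\xi|^{\ell_1+1}|\eta|^{s-\ell_1-1})$.
So, locally uniformly in $\xi\ne0$ and $\zeta$,
\[
\lambda^{\kappa_1-s}\,b(\xi,\lambda e_1+\zeta)\to b_0(\xi)\qquad(\lambda\to\infty).
\]
Here $b_0$ is $a_s^{\ell_1}(\xi,e_1)$, or $-a_s^{\ell_2-1}(e_1,\xi)$, or their sum,
according as $\kappa_1$ is given by $\ell_1^*$ only, by $s+1-\ell_2$ only, or by both.
It is smooth and homogeneous of degree $\kappa_1$.

We check that $b_0\not\equiv0$. If $a_s^m(\cdot,e_1)$ or $a_s^m(e_1,\cdot)$ vanishes identically,
so does $a_s^m$, by homogeneity and orthogonal invariance.
Then $|\eta|^s$ is a polynomial of degree less than $m$ on each component of $\mathbb R^n\setminus\{0\}$,
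which forces $n=1$, $s$ odd, and $m>s$. Thus the functions which occur in $b_0$ are not zero.
If both occur, then $s=\ell_1+(\ell_2-1)$ is an integer, hence odd. They then have opposite parities in $\xi$ and cannot cancel.

Let $\Lambda$ be the multiplier with symbol $b_0$, let $f\in\mathcal S_0$, and let $g_\lambda=e^{i\lambda x_1}\phi$ with $\lambda=2^k\to\infty$.
Then $\lambda^{\kappa_1-s}|\cR(f,g_\lambda)|\to\phi\,|\Lambda f|$ uniformly, and
$\|g_\lambda\|_{\dot F^{s_2}_{p_2,2}(w_2)}\lesssim\lambda^{s_2}$ by Lemma \ref{L:Peetre} (iii).
Moreover $\inf_{|x|\le1}|\cR(f,g_\lambda)|\lesssim\|\cR(f,g_\lambda)\|_X$ for large $\lambda$.
For $X=\BMO$ this holds because the spectrum lies in $\{\lambda/2\le|\xi|\le2\lambda\}$. Consequently
\begin{equation}\label{eq:limit}
\inf_{|x|\le1}|\Lambda f(x)|\lesssim\liminf_{\lambda\to\infty}\lambda^{\kappa_1-s_1}\|f\|_{\dot F^{s_1}_{p_1,2}(w_1)} .
\end{equation}
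Choose $\psi\in\mathcal S_0$ with spectrum in $\{1/2\le|\xi|\le2\}$ and $\Lambda\psi(0)=1$,
and put $f=\sum_{j=1}^L2^{j\kappa_1}\psi(2^{-j}\cdot)$.
Then $\Lambda f=L+O(1)$ on $\{|x|\le1\}$, so \eqref{eq:limit} excludes $s_1>\kappa_1$.
If $s_1=\kappa_1$ and $p_1=\infty$, then $\|f\|_{\dot F^{s_1}_{\infty,2}}$ is bounded in $L$ by Lemma \ref{L:Peetre} (iii),
because $\sum_{2^{-k}\le d(I)}\|\psi(2^k\cdot)\|_{L^2}^2\lesssim|I|$. This also contradicts \eqref{eq:limit}.
\end{proof}

The next lemma reverses \eqref{eq:diag}.
Its test functions are sums, over many positions and scales, of the modulated bumps used in the counterexamples of \cite{GO,OW2}.

\begin{Lemma}\label{L:test}
Let $p<\infty$, and let $X$ be $L^p(w)$ or $L^{p,\infty}(w)$.
If $\|B_\sim(f,g)\|_X\lesssim\cN$ for $f,g\in\mathcal S_0$, then \eqref{eq:test} holds for all $c$ with finite sparse support.
\end{Lemma}

\begin{proof}
Splitting $c$ into five parts, we may assume that all levels in its support $\mathcal F$ are congruent modulo $5$.
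Normalize $\sum c_Q^pw(Q)=1$. For $Q\in\mathcal F$ put
\[
u_Q=\Big(\frac{c_Q^p\,w(Q)}{w_1(Q)}\Big)^{1/p_1},\qquad v_Q=\Big(\frac{c_Q^p\,w(Q)}{w_2(Q)}\Big)^{1/p_2},
\]
and put $u_Q=v_Q=0$ otherwise. By \eqref{eq:prod}, $u_Qv_Q\approx c_Q$.
The step functions $u_k=\sum_{Q\in\cD_k}u_Q\one_Q$ and $v_k=\sum_{Q\in\cD_k}v_Q\one_Q$ satisfy
\begin{equation}\label{eq:uv}
\|u^*\|_{p_1,2,w_1}+\|v^*\|_{p_2,2,w_2}\lesssim1 .
\end{equation}
To see this, recall that the sets $Y_Q$ are disjoint and $|Y_Q|\gtrsim|Q|$.
If $p_1<\infty$, then $u_k\lesssim M_r(\sum_{Q\in\cD_k}u_Q\one_{Y_Q})$, and Lemma \ref{L:AJ} gives
$\|u\|_{p_1,2,w_1}^{p_1}\lesssim\sum u_Q^{p_1}w_1(Y_Q)\le1$.
If $p_1=\infty$, then $u_Q=1$ on $\mathcal F$, and $\sum_{Q\in\mathcal F,\,Q\subset3I}|Q|\lesssim|I|$ for every cube $I$.
The same holds for $v$, and Lemma \ref{L:Peetre} (ii) gives \eqref{eq:uv}.

Let $\phi_Q(x)=\phi((x-x_Q)/d(Q))$ and define $f=\sum_kf^k$, $g=\sum_kg^k$ by
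\[
f^k=2^{-ks_1}e^{i2^kx_1}\sum_{Q\in\cD_k}u_Q\phi_Q,\qquad
g^k=2^{-ks_2}e^{-i2^kx_1}\sum_{Q\in\cD_k}v_Q\phi_Q .
\]
The spectra of $f^k$ and $g^k$ lie in $\{0.9\cdot2^k\le|\xi|\le1.1\cdot2^k\}$. Since
\begin{equation}\label{eq:bump}
\sum_{Q\in\cD_k}u_Q\,\rho_Q^{-N-n-1}\lesssim u_k^*,
\end{equation}
and likewise for $v$, Lemma \ref{L:Peetre} (iii) and \eqref{eq:uv} give $\cN\lesssim1$.
We have $P_jf^k=P_jg^k=0$ unless $|j-k|\le1$, and different levels are at least $5$ apart. Hence
\[
B_\sim(f,g)=\sum_kD^s(f^kg^k)=\sum_k\sum_{Q,Q'\in\cD_k}u_Qv_{Q'}\,2^{-ks}D^s(\phi_Q\phi_{Q'}).
\]
We claim that for $Q,Q'\in\cD_k$,
\[
c_{n,s}^{-1}\,2^{-ks}D^s(\phi_Q\phi_{Q'})\ge C^{-1}\delta_{QQ'}\,\rho_Q^{-n-s}-C(\rho_Q\rho_{Q'})^{-N-n-1}.
\]
By scaling we may take $k=0$ and apply Lemma \ref{L:kernel} to $h=\phi_Q\phi_{Q'}\ge0$.
The error term there is $O((\rho_Q\rho_{Q'})^{-N-n-1})$, and the integral is nonnegative.
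If $Q=Q'$, the set $\{y;\ |y-x_Q|\le3,\ |y-x|\ge2\}$ has measure $\gtrsim1$ and contributes $\gtrsim\rho_Q(x)^{-n-s}$ to the integral.
This proves the claim. Summing and using \eqref{eq:bump}, we arrive at
\[
T_sc\lesssim|B_\sim(f,g)|+\sum_ku_k^*v_k^* .
\]
By the hypothesis, Lemma \ref{L:Holder}, and \eqref{eq:uv}, the right side has quasi-norm $\lesssim1$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:strong} and \ref{T:weak}]
Sufficiency follows from Lemmas \ref{L:rest} and \ref{L:diag}.
Conversely, suppose that one of the estimates holds. Lemma \ref{L:necK} gives \eqref{eq:K}, which is all that is needed if $p=\infty$.
Let $p<\infty$. By Lemma \ref{L:rest}, the strong or weak estimate for $\cR$ implies the same estimate for $B_\sim$.
Lemma \ref{L:test} then gives \eqref{eq:test}, and Lemma \ref{L:nec} gives the stated condition on the weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:L1}]
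For $p_1=1$ the condition $p>n/(n+s)$ reads $s>n/p_2$.

\emph{The weak estimate.} Let $s>n/p_2$, where for the moment $0<p_2\le\infty$.
Theorem \ref{T:strong} applies with $p_1$ replaced by exponents $r_0<1<r_1$ close to $1$.
For fixed $g$, the operator $F\mapsto\cR(D^{-s_1}F,g)$ on $\mathcal S_0$ extends to $H^{r_0}+H^{r_1}$,
since $\mathcal S_0$ is dense in both spaces and in their intersection.
At $F=D^{s_1}f\in L^1\cap L^{r_1}$, $f\in\mathcal S$, the extension equals $\cR(f,g)$, by \eqref{eq:main} for the exponent $r_1$.
By \cite{FRS}, $(H^{r_0},H^{r_1})_{\vartheta,\infty}$ is the weak Hardy space $H^{1,\infty}\supset L^1$
when $1=(1-\vartheta)/r_0+\vartheta/r_1$. Real interpolation therefore gives
\[
\|\cR(f,g)\|_{L^{p,\infty}}\lesssim\|D^{s_1}f\|_{L^1}\|D^{s_2}g\|_{H^{p_2}} .
\]
This proves the claim if $p_2>1$. If $p_2=1$, fix $f$ and interpolate this estimate in $g$ in the same way.

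\emph{Preparation for the counterexamples.} For $F,G\in\mathcal S_0$ let $B(F,G)=\cR(D^{-s_1}F,D^{-s_2}G)$.
Its symbol $\tilde b=|\xi|^{-s_1}|\eta|^{-s_2}b$ satisfies $\tilde b(2\xi,2\eta)=\tilde b(\xi,\eta)$. By \eqref{eq:symbol},
\begin{equation}\label{eq:tb}
|\partial_\eta^\alpha\tilde b(\xi,\eta)|\le C_\alpha(|\xi|/|\eta|)^{\kappa_1-s_1}|\eta|^{-|\alpha|}\qquad(0<|\xi|\le|\eta|/16),
\end{equation}
and a symmetric bound holds for $|\eta|\le|\xi|/16$.
The correction terms in $B(F,G)$ belong to $\mathcal S$, so Lemma \ref{L:kernel} gives
\begin{equation}\label{eq:asym}
\lim_{|x|\to\infty}|x|^{n+s}B(F,G)(x)=c_{n,s}\int F\,D^{-s}G\,dx .
\end{equation}

\emph{The case $p_1=1$.} By \eqref{eq:K}, \eqref{eq:tb}, and integration by parts in the larger frequency,
\[
|B(\Phi_k,G)(x)|\le C_{G,m}\,2^{kn}\big(1+\max\{1,2^k\}|x|\big)^{-m}
\]
for every $m$, provided that $|k|$ is large in terms of the spectrum of $G$.
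Thus $SG(x)=\sum_kB(\Phi_k,G)(x)$ converges for $x\ne0$, and \eqref{eq:asym}, applied to a long partial sum, shows that
\begin{equation}\label{eq:S}
\lim_{|x|\to\infty}|x|^{n+s}SG(x)=c_{n,s}\,D^{-s}G(0).
\end{equation}
The sums $\sum_{|k|\le L}\Phi_k=\Psi_L-\Psi_{-L-1}$ are bounded in $L^1$.
By Fatou's lemma, the estimate of the theorem with $X=L^p$ or $X=L^{p,\infty}$ on the left implies $\|SG\|_X\lesssim\|G\|_{L^{p_2}}$.

Let $X=L^{p,\infty}$. Then \eqref{eq:S} forces $s\ge n/p_2$, and in the case of equality it gives
$|D^{-s}G(0)|\lesssim\|G\|_{L^{p_2}}$.
This fails for $G=\sum_{k=1}^L2^{ks}\Phi(2^k\cdot)$ as $L\to\infty$.
Indeed, $D^{-s}G(0)=L\,D^{-s}\Phi(0)$ and $D^{-s}\Phi(0)>0$.
If $p_2=1$, then $s=n$ and $G=\Psi_L-\Psi$ is bounded in $L^1$.
If $p_2>1$, then $|G(x)|\lesssim\min\{2^{Ls},|x|^{-s},|x|^{-n}\}$, so $\|G\|_{L^{p_2}}\lesssim L^{1/p_2}$.

Let $X=L^p$. We use H\"ormander's argument with separated copies \cite{H}, with dilations in place of translations.
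Take $G=\Phi-\Phi(2\cdot)$. Then $G(0)=0$, and $SG\ne0$ by \eqref{eq:S}.
For $\nu\in\mathbb N$, the scaling of $\tilde b$ shows that
\[
G_\nu=\sum_{i=1}^L2^{i\nu n/p_2}G(2^{i\nu}\cdot)\quad\text{satisfies}\quad
SG_\nu=\sum_{i=1}^L2^{i\nu n/p}(SG)(2^{i\nu}\cdot).
\]
Both $G\in L^{p_2}$ and $SG\in L^p$ can be approximated by functions with compact support in $\mathbb R^n\setminus\{0\}$;
for $p_2=\infty$ this uses $G(0)=0$.
Letting $\nu\to\infty$, we obtain $L^{1/p}\|SG\|_{L^p}\lesssim L^{1/p_2}\|G\|_{L^{p_2}}$, which is false for large $L$.

\emph{The case $p_1=p_2=\infty$.} Let $G=\Phi(\cdot+x_0)-\Phi(x_0)\Phi/\Phi(0)$.
Then $G(0)=0$ and $B(G,G)(0)=B(\Phi,\Phi)(x_0)+O(|\Phi(x_0)|)$.
By \eqref{eq:asym} we can fix $x_0$ so large that $B(G,G)(0)\ne0$.
Define $G_\nu$ as above. As $\nu\to\infty$ we have $\|G_\nu\|_{L^\infty}\to\|G\|_{L^\infty}$.
The inequalities in \eqref{eq:K} are now strict, so \eqref{eq:tb} gives $B(G_\nu,G_\nu)(0)\to L\,B(G,G)(0)$.
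Since $B(G_\nu,G_\nu)$ is continuous and $L$ is arbitrary, the estimate fails.
\end{proof}

\subsection{Proof of Corollary \ref{C:KPV}}
The expression on the left is $\widetilde R(f,g)$ with $\ell_1=\ell_2=1$, for which $\kappa_1=\kappa_2=\min\{1,s\}$.
As $s_j\le s$, condition \eqref{eq:K} means $s_1,s_2\le1$.
By Lemma \ref{L:index} (i), $s>\sigma_p(1)$ means $p>n/(n+s)$, and \eqref{eq:W} means $p\ge n/(n+s)$.
Since $n/(n+s)<1$, the corollary follows from Theorems \ref{T:strong} and \ref{T:weak} and Lemma \ref{L:LP}.

\subsection{Proof of Corollary \ref{C:KP}}
We have
\[
D^s(fg)=B_\sim(f,g)+B_\ll^0(f,g)+B_\ll^0(g,f).
\]
The last two terms satisfy the desired bound in $H^p(w)$, by \eqref{eq:ll} with $\ell_1=s_1=0$ and its symmetric version.
If $s>\sigma_p(w)$, so does the first, by Lemma \ref{L:diag} with $s_1=0$.

Now assume \eqref{eq:W}. We use the exchange of low and high frequencies due to Bourgain and Li \cite{BL}.
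Let $W_t=\|D^tf\|_{H^{p_1}(w_1)}\|D^tg\|_{H^{p_2}(w_2)}$; we may assume $0<W_0,W_s<\infty$.
Apply Lemma \ref{L:suff} (ii) to the single level in \eqref{eq:diag}.
With H\"older's inequality and Lemmas \ref{L:LP} and \ref{L:Peetre} (ii), this gives
\[
\|D^sh_k\|_{L^{p,\infty}(w)}\lesssim2^{ks}\|\widetilde P_kf\|_{L^{p_1}(w_1)}\|P_kg\|_{L^{p_2}(w_2)}
\lesssim\min\{2^{ks}W_0,\ 2^{-ks}W_s\}.
\]
For $0<\gamma<\min\{1,p\}$, the $\gamma$-th power of the quasi-norm of $L^{p,\infty}(w)$ is countably subadditive up to a constant.
Summing the two geometric series, we get $\|B_\sim(f,g)\|_{L^{p,\infty}(w)}\lesssim(W_0W_s)^{1/2}$.
This is the geometric mean of the two products in the corollary, so the weak estimate follows.

For necessity, run the proof of Lemma \ref{L:test} with a family $c$ which has one level $k$.
Then $f=f^k$, $g=g^k$, and $B_\sim(f,g)=D^s(fg)$.
Lemma \ref{L:Peetre} (iii) gives $\|D^tf\|_{H^{p_1}(w_1)}\lesssim2^{k(t-s_1)}$ and $\|D^tg\|_{H^{p_2}(w_2)}\lesssim2^{k(t-s_2)}$ for $t=0,s$.
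Both products in the corollary are therefore $\lesssim1$, and \eqref{eq:test} holds for all $c$ with one level.
Lemma \ref{L:nec} (i) and (ii) give the stated conditions.

\end{document}
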